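\documentclass[12pt,reqno]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\Sem}{\mathrm{Sem}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Large semiovals in planes of prime order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A semioval in a projective plane is a set with exactly one tangent line at each of its points. In a plane of order $q$ it has at most $q^{3/2}+1$ points, and Hermitian curves attain this bound when $q$ is a square. We prove that the exponent $3/2$ is also correct in planes of prime order $p$, where the known constructions gave only $p^{1+o(1)}$ points. In fact, for fixed $\varepsilon>0$ and large $p$, every integer between $p^{1+\varepsilon}$ and $p^{3/2-\varepsilon}$ is the size of a semioval in $\PG(2,p)$.

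The same holds for sets with exactly $t$ tangents at each point, for every fixed $t$, and over all fields of order $p^h$ with $h\le\log p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Semiovals}

A line is \emph{tangent} to a set $S\subset\PG(2,q)$ at a point $P$ if its intersection with $S$ is $\{P\}$.

\begin{definition}[Semiovals]
A nonempty set $S\subset \PG(2,q)$ is a \emph{semioval} if it has exactly one tangent at each of its points. Let $\Sem(q)$ be the largest size of a semioval in $\PG(2,q)$.
\end{definition}

Semiovals have been studied since the 1970s as a combinatorial model for the absolute points of a polarity; see the survey of Kiss \cite{Kiss}. Hubaut \cite{Hubaut} and Thas \cite{Thas} showed that every semioval satisfies
\begin{equation}\label{eq:HT}
 q+1\le |S|\le q^{3/2}+1 .
\end{equation}
Conics attain the lower bound. When $q$ is a square, Hermitian curves attain the upper bound.

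For non-square $q$, and especially for prime $q$, the growth of $\Sem(q)$ has remained undetermined. The largest examples in prime planes that we are aware of are unions of conics, which go back to Sz\H{o}nyi \cite{Szonyi} and were classified by Dover and Mellinger \cite{DM}. For instance, let $p\equiv1\pmod 4$ and let $I$ be an independent set of at least two vertices in the Paley graph. Then $\{(x,y):y-x^2\in I\}$ is a semioval, which gives $\Sem(p)\gg p\log p$. A polynomial improvement by this route would require polynomially large independent sets in Paley graphs of prime order, and these are not expected to exist. Highly regular examples are also ruled out: G\'acs \cite{Gacs} proved that a semioval in $\PG(2,q)$ whose secants all have the same size is an oval or a unital.

We show that \eqref{eq:HT} nevertheless has the right exponent for primes.

\begin{theorem}\label{thm:prime}
As $p\to\infty$ through the primes, $\Sem(p)=p^{3/2-o(1)}$.
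\end{theorem}

\subsection{Semiarcs and the spectrum of sizes}

A finer problem is to decide which integers occur as sizes of semiovals. This has been studied by computer in small planes, and in planes of square order by deleting points from a Hermitian curve \cite{KMP,BKMP}. The same problem has been considered for the following generalization \cite{CK,BFKMP}.

\begin{definition}[Semiarcs]
A nonempty set $S\subset\PG(2,q)$ is a \emph{$t$-semiarc} if it has exactly $t$ tangents at each of its points.
\end{definition}

Any set with a tangent at each point has size at most $q^{3/2}+1$ \cite{ISW}, so the upper bound in \eqref{eq:HT} holds for every $t\ge1$. Our main result shows that, on a logarithmic scale, almost the whole interval \eqref{eq:HT} occurs, with no gaps.

\begin{theorem}\label{thm:main}
For every integer $t\ge1$ there is a $p_0$ with the following property. Let $p\ge p_0$ be a prime, let $q=p^h$ with $1\le h\le\log p$, and put
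\[
 \delta=\frac{16\log\log p}{(\log p)^{1/4}} .
\]
Then for every integer $N$ with $q^{1+\delta}\le N\le q^{3/2-\delta}$, the plane $\PG(2,q)$ contains a $t$-semiarc with exactly $N$ points.
\end{theorem}

Theorem~\ref{thm:prime} follows from the case $t=h=1$ and \eqref{eq:HT}.

\subsection{From one tangent to exactly one}

Sets with \emph{at least} one tangent at each point correspond to induced matchings in the point--line incidence graph. Hunter, Pohoata, Verstra\"ete and Zhang \cite{HPVZ} constructed such sets of size $\gg p^{1.233}$ for all primes $p$. Pohoata \cite{Pohoata} then reached $p^{3/2-\varepsilon}$ for a positive proportion of the primes, using totally real number fields.

These results do not control the other lines through a point, and it is not clear how to extract a semioval from them. Deleting a point with two tangents can create new tangents at other points. Adding a point to an unwanted tangent usually destroys many of the tangents that we wish to keep.

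We borrow two ideas from this work. The first, from \cite[Sections 2 and 7.2]{HPVZ}, is to build tangents in an integer lattice and transfer them to a finite field by digit expansions. The second is that one positive definite quadratic form can control many coordinates at little cost. This is due to Behrend \cite{Behrend}, and was applied to tangent lines in \cite{Pohoata}. Our proof does not use any theorem from these papers.

The plan is to reserve a family of lines in advance, and then choose $S$ so that every other non-vertical line contains at least two points of $S$. The reserved lines form several copies, called \emph{sheets}, of a high-dimensional convex body. On a suitable vertical line, each sheet occupies a short interval of heights. Near the two ends of this interval, each point lies on only one line of the sheet, and it is these points that we use. By moving the vertical line slightly, we can slide the sheets independently of one another. This lets us put points on the unwanted lines just outside one sheet, while taking their tangents from another sheet.

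\medskip
\noindent\textbf{Organization.} Section~\ref{sec:digits} sets up coordinates and shows how to slide the sheets. Section~\ref{sec:reserved} defines the reserved lines. Sections~\ref{sec:near} and~\ref{sec:far} treat the lines close to a sheet and the remaining lines. Section~\ref{sec:assemble} proves Theorem~\ref{thm:main}.

\section{Digits, clusters and sheets}\label{sec:digits}

Throughout, $t$ is fixed, $p$ is large in terms of $t$, and $q=p^h$ with $h\le\log p$. Asymptotic notation refers to $p\to\infty$ and is uniform in $h$. We write $|\cdot|$ for the Euclidean norm, $\|\alpha\|$ for the distance from $\alpha$ to the nearest integer, and $[k]=\{1,\dots,k\}$. Congruences between real numbers are modulo $1$.

\subsection{Parameters}
Let $B$ be the least odd integer with $B\ge\exp((\log p)^{1/4})$, and put
\[
 \lambda=\frac1{150(2t+3)},\quad w=\frac1{2B},\quad M=B^6,\quad
 r=\lceil3\log_2B\rceil,\quad L=\frac{32r}{\lambda},\quad k=3tL .
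\]
Let $d$ be the largest integer with $B^dM^{k+2}\le p$, and put
\[
 n=hd,\qquad \sigma=n^{-10},\qquad R=(BM^{k+2})^h .
\]
Then $k=O((\log p)^{1/4})$, $d\sim(\log p)^{3/4}$ and $\log R=O(h\sqrt{\log p})$. In particular,
\begin{equation}\label{eq:params}
 100r\le100k\le n,\qquad n^{100}\le B,\qquad R^2<2^{n-1},\qquad q/R\le B^n\le q .
\end{equation}

Write $\one=(1,\dots,1)\in\Z^n$. For $m\in\Z^n$ let
\[
 f(m)=|m-\tfrac12\one|^2-\tfrac n4=\sum_i m_i(m_i-1),
\]
which is a nonnegative even integer. Call an even integer $F>0$ \emph{admissible} if $\rho=\sqrt{F+n/4}$ satisfies
\[
 n^2\le\rho\le \sqrt B/n^{6}.
\]
We fix an admissible $F$ until the last step of the proof, and set
\[
 X=\{m\in\Z^n:f(m)\le F\}.
\]
Thus $X$ consists of the lattice points in the ball of radius $\rho$ about $\frac12\one$, and $|m|\le2\rho$ for $m\in X$.

\subsection{Slopes and columns}
We work in the affine plane $\F_q^2$. The vertical line $\{x\}\times\F_q$ is called the \emph{column} $x$. From now on, unless stated otherwise, a \emph{line} means a non-vertical line $y=sx+b$. Let
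\[
 \psi:\F_q\to\R/\Z,\qquad \psi(y)=\Tr_{\F_q/\F_p}(y)/p .
\]
This map is additive and takes each value in $\frac1p\Z/\Z$ exactly $q/p$ times. The \emph{height} of a point $(x,y)$ is $\psi(y)$.

Let $(\zeta_\nu)$ and $(\zeta_\nu^*)$ be bases of $\F_q$ over $\F_p$ which are dual under the trace form. (For prime $q$, take $\zeta_1=\zeta_1^*=1$.) Index the coordinates of $\Z^n$ by pairs $(\nu,i)\in[h]\times[d]$, and put
\[
 s(m)=\sum_{\nu,i}m_{\nu,i}B^{i-1}\zeta_\nu\in\F_q,
 \qquad
 \xi_\nu(a)=\sum_{i}a_{\nu,i}B^{-i}\in\R .
\]
For $a\in X$, the \emph{cluster} $C_a$ is the set of columns $x=\sum_\nu x_\nu\zeta^*_\nu$ with $x_\nu\in\Z$ and
\[
 |x_\nu/p-\xi_\nu(a)|\le B^{-d}/100\qquad\text{for all }\nu .
\]
Its \emph{core} $C_a^\circ$ is defined in the same way with $200$ in place of $100$. Its \emph{centre} $x^a\in C_a^\circ$ is obtained by rounding each $p\xi_\nu(a)$ to a nearest integer. Since $p/B^d<BM^{k+2}$, we have $|C_a|\le R$.

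For $x\in C_a$ define $\gamma(x)\in\R^n$ by
\[
 \gamma_{\nu,i}(x)=B^i\Bigl(\frac{x_\nu}p-\sum_{\mu<i}a_{\nu,\mu}B^{-\mu}\Bigr).
\]
Then $B^{i-1}x_\nu/p\equiv\gamma_{\nu,i}(x)/B$ and $|\gamma_{\nu,i}(x)-a_{\nu,i}|\le 4\rho/B+1/100$. Therefore
\begin{equation}\label{eq:gamma}
 \|\gamma(x)-a\|_\infty\le\tfrac1{50},\qquad
 \psi(s(m)x)\equiv2w\,\gamma(x)\cdot m\quad\text{for all } m\in\Z^n .
\end{equation}
In particular $|\gamma(x)|\le3\rho<B/2$. So \eqref{eq:gamma} recovers $\gamma(x)$ and $a$ from $x$, and the clusters are disjoint.

\subsection{Sliding the sheets}
The elements of $[k]$ will label the sheets. For $j\in[k]$ put
\[
 g_j=B^dM^j\zeta_1,\qquad \tau_j(x)=\psi(g_jx).
\]
One should think of $\tau_j(x)$ as the position of sheet $j$ in the column $x$. The next lemma says that these positions can be prescribed while $\gamma(x)$ is kept almost fixed. Moreover, the height of any given line can be made to respond linearly.

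\begin{lemma}\label{lem:slide}
For every $s\in\F_q$ there is a vector $c=c(s)\in\R^k$ with the following property. For all $a\in X$, $x^0\in C_a^\circ$ and $\Delta\in[-B,B]^k$, there is a column $x\in C_a$ such that $\|\gamma(x)-\gamma(x^0)\|_\infty\le B^{-4}$ and
\[
 \|\tau_j(x)-\tau_j(x^0)-\Delta_j\|\le B^{-2}\quad(j\in[k]),\qquad
 \|\psi(sx)-\psi(sx^0)-c\cdot\Delta\|\le B^{-2}.
\]
\end{lemma}

\begin{proof}
Let $\theta_j=\lfloor p/(B^dM^{j+1})\rfloor\zeta_1^*$. Since $B^dM^k/p\le M^{-2}$, we have $\psi(g_i\theta_j)\equiv M^{i-j-1}-\epsilon_{ij}$ with $0\le\epsilon_{ij}\le M^{-2}$. Hence
\[
 \|\psi(g_j\theta_j)-1/M\|\le M^{-2},\qquad \|\psi(g_i\theta_j)\|\le M^{-2}\quad(i\ne j).
\]
By Dirichlet's approximation theorem there are integers $1\le b_j\le B^3$ and reals $|\eta_j|\le B^{-3}$ with $b_j\psi(s\theta_j)\equiv\eta_j$. Set $c_j=M\eta_j/b_j$.

Given $x^0$ and $\Delta$, let $l_j=\lfloor M\Delta_j/b_j\rfloor$ and $x=x^0+\sum_jl_jb_j\theta_j$. As $|l_jb_j|\le2BM$, this changes $x_1/p$ by at most $4B^{-d-5}$. So $x\in C_a$, and the bound on $\gamma(x)$ holds. The error in $\tau_j$ is at most $b_j/M+2kB/M\le B^{-2}$. Finally, $\psi(sx)-\psi(sx^0)\equiv\sum_jl_j\eta_j$, and this sum is within $kB^{-3}$ of $c\cdot\Delta$.
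\end{proof}

\section{Reserved lines and their private points}\label{sec:reserved}

\subsection{The reserved lines}
Consider the region between two paraboloids,
\[
 K=\{(m,\beta)\in\Z^n\times\R: D(m)\le\beta\le U(m)\},
\]
where
\[
 U(m)=-|m|^2,\qquad D(m)=|m-\one|^2-2F-n-1 .
\]
We have
\begin{equation}\label{eq:thickness}
 U(m)-D(m)=2(F-f(m))+1 .
\end{equation}
So the fibre of $K$ over $m$ has length at least $1$ if $m\in X$, and is empty otherwise. Let $\pi^+$ be the identity map of $\Z^n\times\R$, and let
\[
 \pi^-(m,\beta)=(\one-m,\,-2F-n-1-\beta).
\]
The involution $\pi^-$ preserves $f(m)$ and interchanges $\beta-U(m)$ with $D(m)-\beta$. Thus it preserves $K$ and swaps its top and bottom.

We say that the line $y=sx+b$ has \emph{coordinates} $(j,m,\beta)\in[k]\times\Z^n\times\R$ if
\[
 s=g_j+s(m)\qquad\text{and}\qquad\psi(b)\equiv w\beta .
\]
By \eqref{eq:gamma}, such a line meets a column $x\in C_a$ at height
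\[
 \tau_j(x)+wY_x(m,\beta),\qquad\text{where}\quad Y_x(m,\beta)=2\gamma(x)\cdot m+\beta .
\]

\begin{definition}
A line is a \emph{reserved line of sheet $j$} if it has coordinates $(j,m,\beta)$ with $(m,\beta)\in K$.
\end{definition}

On $K$ we have $|m|\le2\rho$ and $|\beta|\le4\rho^2$. Hence, for every column $x$ in a cluster,
\begin{equation}\label{eq:shadow}
 |wY_x(m,\beta)|\le16\rho^2w\le\sigma\qquad\text{for all }(m,\beta)\in K .
\end{equation}
A reserved line has only one triple of coordinates in $[k]\times K$. Indeed, its slope determines $j$ and $m$ by the uniqueness of base $B$ expansions with digits in $(-B/2,B/2)$, and $\psi(b)$ determines $\beta$ since $|w\beta|<1/2$.

\subsection{Excess}
For $x\in C_a$ put $T_x^\pm=Y_x(\pi^\pm(a,U(a)))$. Also put
\[
 e_a(m,\beta)=\beta-U(m)-|m-a|^2 .
\]
Expanding the squares and using \eqref{eq:gamma}, we obtain
\begin{equation}\label{eq:excess}
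 Y_x(m,\beta)-T_x^+=e_a(m,\beta)+2(\gamma(x)-a)\cdot(m-a),
\end{equation}
where the last term has absolute value at most $\|m-a\|_1/25$.

For a point $(x,y)$ with $x\in C_a$, its \emph{$\pm$-excess over sheet $j$} is the real number $e$, defined modulo $1/w=2B$, such that
\[
 \psi(y)\equiv\tau_j(x)+w(T_x^\pm\pm e).
\]
The function $Y_x+Y_x\circ\pi^-$ is constant. So for either sign, a line with coordinates $(j,\pi^\pm(m,\beta))$ meets the column $x$ at a point whose $\pm$-excess over sheet $j$ is given by \eqref{eq:excess}. Note also that an interval of excesses of fixed length $\ell>0$ accounts for $(1+o(1))\ell wq$ points of the column.

\begin{lemma}\label{lem:private}
Let $P=(x,y)$ with $x\in C_a$, let $j\in[k]$, and fix a sign.
\begin{enumerate}
\item If $\|\psi(y)-\tau_j(x)\|>\sigma$, or if the $\pm$-excess of $P$ over sheet $j$ lies in $(0,B]$, then $P$ is on no reserved line of sheet $j$.
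\item If the $\pm$-excess of $P$ over sheet $j$ is $-u$ with $0\le u<1/3$, then $P$ is on exactly one reserved line of sheet $j$. Its coordinates are $(j,\pi^\pm(a,U(a)-u))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(m,\beta)\in K$. Since $\|m-a\|_1\le|m-a|^2$, the quantity \eqref{eq:excess} is at most $-\frac{24}{25}|m-a|^2$. By \eqref{eq:shadow}, it is at least $-4\sigma B$. These bounds and \eqref{eq:shadow} give (1). In (2), they show that a reserved line through $P$ with coordinates $(j,\pi^\pm(m,\beta))$ must have $m=a$. Exactly one line through $P$ has the corresponding slope. It has the stated coordinates, and it is reserved by \eqref{eq:thickness}.
\end{proof}

\subsection{Blocks and pieces}
Partition the $k$ sheets into $3L$ \emph{teams} of $t$ sheets each. For $1\le i\le 50(2t+3)$ let $I_i=[(i-1)\lambda,i\lambda)\subset[0,1/3)$, and let $u_i$ be the midpoint of $I_i$.

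For $a\in X$, a sign, a team $J$ and an index $i$, the \emph{block} $\cB=(a,\pm,J,i)$ is the set of lines with coordinates
\[
 (j,\pi^\pm(a,U(a)-u)),\qquad j\in J,\quad u\in I_i .
\]
These lines are reserved, and distinct blocks are disjoint by \eqref{eq:thickness}.

For $x\in C_a$, consider the points of the column $x$ which have $\pm$-excess in $-I_i$ over every sheet in $J$, and which lie on no reserved line of any other sheet. If there are at least two such points, they form the \emph{piece} $\Pi(\cB,x)$. Otherwise we set $\Pi(\cB,x)=\emptyset$. Every piece has at most $2\lambda wq$ points.

By Lemma~\ref{lem:private}, each point of $\Pi(\cB,x)$ is on exactly $t$ reserved lines, and all of them belong to $\cB$. In particular, pieces of different blocks are disjoint.

\begin{lemma}\label{lem:criterion}
For each block, choose a subset of one of its pieces which is either empty or has at least two points. Let $S$ be the union of these sets. If every line that is not reserved contains at least two points of $S$, then $S$ is a $t$-semiarc in $\PG(2,q)$.
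\end{lemma}

\begin{proof}
The set $S$ is nonempty, as not all lines are reserved. Let $P\in S$ come from the piece $\Pi(\cB,x)$. The vertical line through $P$ contains a second point of $S$, and so does every line through $P$ that is not reserved. The remaining $t$ lines through $P$ belong to $\cB$. They contain no point from a piece of another block, and they meet the column $x$ only in $P$. Hence they are tangents.
\end{proof}

We now show how to place a piece just outside the other sheets. Write
\[
 E_a(m,\beta)=Y_{x^a}(m,\beta)-T^+_{x^a}
\]
for the value of \eqref{eq:excess} at the centre of the cluster $C_a$.

\begin{lemma}\label{lem:place}
Let $\cB=(a,\pm,J,i)$ be a block.
\begin{enumerate}
\item For each sheet $j\notin J$, there is a piece of $\cB$ with at least $\lambda wq/8$ points which meets every line with coordinates $(j,\pi^\pm(a,U(a)+e))$, where $0<e\le\lambda/4$.
\item For each integer $1\le l\le 2B/\lambda$, there is a piece of $\cB$ which meets every line with coordinates $(j,\pi^\pm(m,\beta))$ such that
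\[
 j\notin J,\qquad\|m\|_\infty\le B,\qquad l\lambda/4\le E_a(m,\beta)\le(l+1)\lambda/4 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts we apply Lemma~\ref{lem:slide} with $x^0=x^a$ to find a column $x\in C_a$ in which the sheets have prescribed positions, up to errors of $B^{-2}$. Such an error changes an excess by only $2/B=o(1)$. All excesses below are taken with the sign of $\cB$.

(1) Put sheet $j$ at $0$, the sheets of $J$ at $\pm wu_i$, and all other sheets at $1/2$. Let $P$ be a point of the column $x$ with excess $e\in(0,\lambda/4]$ over sheet $j$. By Lemma~\ref{lem:private}(1), $P$ is on no reserved line of a sheet outside $J$. Its excess over each sheet in $J$ is $e-u_i+o(1)\in-I_i$. There are at least $\lambda wq/8$ such points $P$, so they all belong to $\Pi(\cB,x)$. By \eqref{eq:excess} with $m=a$, the line in the statement meets the column at excess exactly $e$ over sheet $j$.

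(2) Put the sheets of $J$ at $\pm w(l\lambda/4+u_i)$, and all other sheets at $0$. Suppose that a point of the column $x$ has excess in
\[
 \bigl[\,l\lambda/4-\lambda/8,\ (l+1)\lambda/4+\lambda/8\,\bigr]
\]
over some sheet outside $J$. Then its excess over every sheet outside $J$ lies in $(0,B]$. Its excess over every sheet in $J$ is within $3\lambda/8+o(1)$ of $-u_i$. So all such points belong to $\Pi(\cB,x)$. A line as in the statement passes through one of them, because its excess over sheet $j$ differs from $E_a(m,\beta)$ by $2(\gamma(x)-\gamma(x^a))\cdot(m-a)=O(nB^{-3})$.
\end{proof}

\section{Lines close to a sheet}\label{sec:near}

\begin{definition}
A line is \emph{near} if it has coordinates $(j,m,\beta)$ such that $\|m\|_\infty\le B/2$ and $|wY_x(m,\beta)|\le1/10$ for every column $x$ in every cluster.
\end{definition}

Near lines that are not reserved will be covered using Lemma~\ref{lem:place}. For this we need to know that a point outside $K$ either has small positive excess in some cluster, or has positive excess in many clusters.

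\begin{lemma}\label{lem:outside}
Every element of $(\Z^n\times\R)\setminus K$ can be written as $\pi^\pm(m,\beta)$, for some choice of sign, so that one of the following holds:
\begin{enumerate}
\item[(A)] $m\in X$ and $0<\beta-U(m)\le\lambda/4$;
\item[(B)] $\lambda/4\le E_a(m,\beta)\le8r$ for some $a\in X$;
\item[(C)] $E_a(m,\beta)\ge1$ for at least $2^r$ points $a\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
An \emph{inward step} replaces one coordinate $z$ of a lattice point by $z-1$ if $z\ge1$, and by $z+1$ if $z\le0$. It never increases $f$. We first choose the sign, and a point $a\in X$, so that $e=e_a(m,\beta)$ satisfies
\begin{equation}\label{eq:visible}
 e>0\qquad\text{and}\qquad\|m-a\|_1\le2e .
\end{equation}

If the given point lies over $X$, choose the sign so that $\beta>U(m)$, and take $a=m$.

Otherwise, \eqref{eq:thickness} shows that $(\beta-U(m))+(D(m)-\beta)=2(f(m)-F)-1$. So we can choose the sign such that
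\[
 \beta-U(m)\ge f(m)-F-\tfrac12 .
\]
Starting from $m$, make inward steps in coordinates whose values lie outside $\{0,1\}$, until the point enters $X$. This must happen, since $f$ vanishes on $\{0,1\}^n$. Suppose that the last step goes from $a'\notin X$ to $a\in X$, and changes the coordinate $i_0$. Put $v_i=|m_i-a'_i|$. We have $|a'_i-\frac12|\ge\frac12$ for all $i$, and $|a'_{i_0}-\frac12|\ge\frac32$. Also $f(a')\ge F+2$, because $f(a')$ and $F$ are even. Therefore
\begin{align*}
 f(m)-F&\ge2+\sum_iv_i\bigl(v_i+2|a'_i-\tfrac12|\bigr)\\
 &\ge\bigl(|v|^2+2v_{i_0}+1\bigr)+\bigl(\|v\|_1+1\bigr)=|m-a|^2+\|m-a\|_1 .
\end{align*}
Hence $e\ge\|m-a\|_1-\frac12$, and \eqref{eq:visible} follows as $m\ne a$.

Suppose that $e\le4r$. If $m=a$, then $E_a(m,\beta)=e=\beta-U(m)$, so (A) or (B) holds. If $m\ne a$, then $e\ge1/2$, and $|E_a(m,\beta)-e|\le2e/25$ by \eqref{eq:excess} and \eqref{eq:visible}. So (B) holds.

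Now suppose that $e>4r$. Take the $r$ coordinates in which $|m_i-a_i|$ is smallest. These $r$ values sum to at most $2er/n$. By making one inward step from $a$ in each coordinate of a subset of them, we obtain $2^r$ distinct points $a''\in X$. Each satisfies
\[
 |m-a''|^2\le|m-a|^2+4er/n+r,\qquad\|m-a''\|_1\le2e+r .
\]
Since $r\le n/100$ and $r<e/4$, equation \eqref{eq:excess} gives
\[
 E_{a''}(m,\beta)\ge e-\frac{4er}n-r-\frac{2e+r}{25}\ge\frac e2\ge1 ,
\]
which is (C).
\end{proof}

\section{The remaining lines}\label{sec:far}

Let $i^*=2t+3$. We say that $a\in X$ \emph{catches} a line if the line meets some piece of the block $(a,+,J,i^*)$, for some team $J$.

\begin{proposition}\label{prop:far}
Every line that is not near is caught by at least $R^2$ points $a\in X$.
\end{proposition}

The proof has two steps. First we show that a line can avoid being caught only by following one particular sheet. Then we show that this forces its slope to have small digits.

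\begin{lemma}\label{lem:follow}
For every line $y=sx+b$ there is a sheet $j_1$ such that, whenever $a\in X$ does not catch the line,
\[
 \|\psi(sx^0+b)-\tau_{j_1}(x^0)\|\le n^{-8}\qquad\text{for all }x^0\in C_a^\circ .
\]
\end{lemma}

\begin{proof}
Let $c=c(s)$ be given by Lemma~\ref{lem:slide}. Let $j_1$ and $j_2$ index its largest and second largest coordinates in absolute value, and let $J$ be a team containing neither. These choices depend only on $s$.

Suppose that $a$ does not catch the line, and fix $x^0\in C_a^\circ$. Let $\tau^0\in[-\frac12,\frac12]^k$ represent the positions $\tau_j(x^0)$, and let $y^0\in\R$ represent $\psi(sx^0+b)$. For $\tau\in\R^k$ put
\[
 y(\tau)=y^0+c\cdot(\tau-\tau^0).
\]
Let $\kappa=w(T^+_{x^0}-u_{i^*})$, so that $|\kappa|\le\sigma$ by \eqref{eq:shadow}. Call $\tau\in[-B/2,B/2]^k$ \emph{good} if, for some real $T$,
\[
 \tau_j=T\quad(j\in J),\qquad\|\tau_j-T\|\ge3\sigma\quad(j\notin J),\qquad y(\tau)\equiv T+\kappa .
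\]

There is no good $\tau$. Indeed, if $\tau$ were good, we could apply Lemma~\ref{lem:slide} with $\Delta=\tau-\tau^0$. In the resulting column, the line would pass through a point with $+$-excess $-u_{i^*}+o(1)$ over every sheet in $J$. The height of this point would be at distance at least $2\sigma-2B^{-2}$ from the position of every other sheet. As $w=o(\sigma)$, this point and all points whose excess is within $\lambda/4$ of it would belong to a piece of $(a,+,J,i^*)$. So $a$ would catch the line.

First take $\tau_j=T$ for $j\in J$ and $\tau_j=T+\frac12$ otherwise. Then $y(\tau)-T$ is an affine function of $T$ with slope $\sum_jc_j-1$. If this slope had absolute value at least $\sigma$, some $T$ with $|T|\le1/\sigma$ would give a good $\tau$. Hence
\begin{equation}\label{eq:sumc}
 \Bigl|\sum_jc_j-1\Bigr|<\sigma,\qquad\text{and so}\qquad|c_{j_1}|\ge\frac1{2k}.
\end{equation}

Next define $\tau^*$ as follows. Set $\tau^*_j=0$ for $j\in J$, and $\tau^*_j=\frac12$ for $j\notin J\cup\{j_1\}$. Choose $\tau^*_{j_1}$ so that $y(\tau^*)\equiv\kappa$ and $|\tau^*_{j_1}|\le1/(2|c_{j_1}|)\le k$. For $|z|\le\frac14$, we can add $z$ to the coordinate $j_2$ and subtract $zc_{j_2}/c_{j_1}$ from the coordinate $j_1$ without changing $y(\tau^*)$. None of the resulting vectors is good, so
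\[
 \|\tau^*_{j_1}-zc_{j_2}/c_{j_1}\|<3\sigma\qquad\text{for all }|z|\le\tfrac14 .
\]
It follows that $\|\tau^*_{j_1}\|<3\sigma$ and $|c_{j_2}|\le12\sigma|c_{j_1}|$. Thus $\sum_{j\ne j_1}|c_j|\le12k\sigma|c_{j_1}|$. Together with \eqref{eq:sumc}, this gives $\frac12\le|c_{j_1}|\le2$, and then
\[
 \|c-\mathbf e\|_1\le49k\sigma,
\]
where $\mathbf e$ is the standard basis vector with index $j_1$. In particular $|\tau^*_{j_1}|\le1$, and so $\|\tau^*-\tau^0\|_\infty\le2$. Finally,
\[
 y^0-\tau^0_{j_1}=\bigl(y(\tau^*)-\tau^*_{j_1}\bigr)-(c-\mathbf e)\cdot(\tau^*-\tau^0).
\]
Therefore $\|y^0-\tau^0_{j_1}\|\le4\sigma+98k\sigma\le n^{-8}$.
\end{proof}

We shall use the following elementary fact. If $0\le\eta\le1/8$ and $Q\ge1$ is an integer, then
\begin{equation}\label{eq:AP}
 \|\alpha_0+l\alpha\|\le\eta\ \text{ for }l=0,\dots,Q
 \qquad\Longrightarrow\qquad\|\alpha\|\le2\eta/Q .
\end{equation}
Indeed, $\|l\alpha\|\le2\eta\le1/4$ for all these $l$, so $\|l\alpha\|=l\|\alpha\|$ by induction.

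\begin{proof}[Proof of Proposition~\ref{prop:far}]
Suppose that the line $y=sx+b$ is caught by fewer than $R^2$ points of $X$. Call the other points of $X$ \emph{idle}. Let $j_1$ be given by Lemma~\ref{lem:follow}, and write $s'=s-g_{j_1}=\sum_\nu s'_\nu\zeta_\nu$ with integers $|s'_\nu|<p/2$. Then
\begin{equation}\label{eq:follow}
 \|\psi(s'x+b)\|\le n^{-8}\qquad\text{whenever $a$ is idle and }x\in C_a^\circ .
\end{equation}

Fix a coordinate of $\Z^n$. A \emph{row} in this direction is obtained by fixing the other coordinates in $\{0,1\}$ and letting the chosen one run through $0,\dots,\lfloor\rho/2\rfloor$. The $2^{n-1}$ rows are disjoint subsets of $X$. Since $R^2<2^{n-1}$, in every direction some row consists entirely of idle points.

In the core of an idle point, each $x_\nu$ runs through at least $p/(200B^d)+1$ consecutive integers. By \eqref{eq:AP} and \eqref{eq:follow}, we get $|s'_\nu|\le400n^{-8}B^d<B^d/2$. As $B$ is odd, we can write $s'_\nu=\sum_im_{\nu,i}B^{i-1}$ with integers $|m_{\nu,i}|<B/2$. Thus $s'=s(m)$.

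Now put
\[
 \alpha_{\nu,i}=\sum_{\mu\le i}m_{\nu,\mu}B^{\mu-1-i},\qquad\alpha_{\nu,0}=0 .
\]
Then $|\alpha_{\nu,i}|<1/2$ and $\alpha_{\nu,i}\equiv s'_\nu B^{-i}$. At the centre of a cluster we therefore have
\[
 \Bigl\|\psi(s'x^a)-\sum_{\nu,i}a_{\nu,i}\alpha_{\nu,i}\Bigr\|\le hB^d/p\le n^{-8}.
\]
Applying \eqref{eq:AP} with $\eta=2n^{-8}$ along an idle row in each direction, we find that $|\alpha_{\nu,i}|\le10n^{-8}/\rho$. Since $m_{\nu,i}=B\alpha_{\nu,i}-\alpha_{\nu,i-1}$, it follows that $\|m\|_\infty\le20n^{-8}B/\rho$. Hence, for every column $x$ in every cluster,
\[
 |2w\,\gamma(x)\cdot m|\le\frac{3\rho\cdot\sqrt n\,\|m\|_\infty}{B}\le n^{-7}.
\]
By \eqref{eq:gamma} and \eqref{eq:follow}, we can now write $\psi(b)\equiv w\beta$ with $|w\beta|\le2n^{-7}$. The line has coordinates $(j_1,m,\beta)$, and $|wY_x(m,\beta)|\le3n^{-7}$ in all clusters. So it is near.
\end{proof}

\section{Assembling the semiarc}\label{sec:assemble}

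We first cover all lines that are not reserved, using only a small proportion of the blocks.

\begin{proposition}\label{prop:cover}
One can choose a piece of each block with index $i\le2t+3$ so that their union $S_0$ contains at least two points of every line that is not reserved.
\end{proposition}

\begin{proof}
Arrange the $3L$ teams in a cycle. Give each team $J$ a label $l(J)\in[L]$, using each label three times. For every $a\in X$, both signs and every team $J$, choose the piece of $(a,\pm,J,i)$ as follows. All random choices are independent.
\begin{itemize}
\item For $i=1,\dots,2t$, use Lemma~\ref{lem:place}(1), with $j$ running through the $2t$ sheets of the two teams that follow $J$.
\item For $i=2t+1$, use Lemma~\ref{lem:place}(2) with $l=l(J)$.
\item For $i=2t+2$, use Lemma~\ref{lem:place}(2) with a uniformly random $l\in[2B/\lambda]$.
\item For $i=2t+3$, use the piece in a uniformly random column of $C_a$.
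\end{itemize}
Fix a line that is not reserved. Pieces of different blocks are disjoint, so it is enough for the line to meet two of the chosen pieces.

Suppose first that the line is near. Write the coordinates witnessing this as $(j,\pi^\pm(m,\beta))$, as in Lemma~\ref{lem:outside}. Then $\|m\|_\infty\le B$. By nearness and \eqref{eq:shadow}, we also have $E_a(m,\beta)\le(1/10+\sigma)/w\le B/2$ for every $a\in X$.

In case (A), take $a=m$. Each of the two teams preceding the team of $j$ supplies a piece of index at most $2t$ which meets the line.

In case (B), we have $l\lambda/4\le E_a(m,\beta)\le(l+1)\lambda/4$ for some $l\in[L]$, because $L\lambda/4=8r$. At least two of the three teams with label $l$ do not contain $j$. Each of them supplies a piece of index $2t+1$ which meets the line.

In case (C), fix a team $J$ not containing $j$. There are at least $2^r\ge B^3$ points $a$ with $1\le E_a(m,\beta)\le B/2$. For each of them, the chosen piece of $(a,\pm,J,2t+2)$ meets the line with probability at least $\lambda/(2B)$.

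If the line is not near, then Proposition~\ref{prop:far} gives at least $R^2$ blocks of index $2t+3$ which have a piece meeting the line. For each of these blocks, the chosen piece meets the line with probability at least $1/R$.

In each of the last two cases, split the independent trials into two nearly equal groups. If there are fewer than two successes, then one group has none. This has probability at most $2\exp(-\lambda B^2/5)$ and $2\exp(-R/3)$, respectively. Both are at most $2e^{-B}=o(q^{-2})$, since $\log q\le(\log p)^2$. A union bound over the $q^2$ lines completes the proof.
\end{proof}

The unused blocks allow us to adjust the size exactly.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $X_F$ for $X$. There are $6L|X_F|$ blocks of each index, so the set $S_0$ from Proposition~\ref{prop:cover} satisfies
\[
 |S_0|\le A_F:=12(2t+3)L\,|X_F|\,\lambda wq .
\]
For each block with one of the remaining $49(2t+3)$ indices, choose a piece with at least $\lambda wq/8$ points, using Lemma~\ref{lem:place}(1). These spare pieces are disjoint from each other and from $S_0$. Together they contain at least $3A_F$ points.

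We can take any number of points between $2$ and $3A_F$ from the spare pieces without taking exactly one point from any piece. To see this, take whole pieces in turn, followed by part of the next one. If that part is a single point, add a second point to it and remove one point from the first piece. Adding these points to $S_0$ gives a $t$-semiarc, by Lemma~\ref{lem:criterion}. Hence every integer in $[A_F+2,\,3A_F]$ is the size of a $t$-semiarc.

Now let $F$ run through the admissible even integers. The number $|X_F|$ lies between the volumes of the balls of radii $\rho-\sqrt n/2$ and $\rho+\sqrt n/2$. Replacing $F$ by $F+2$ increases $\rho$ by less than $1$. As $\rho\ge n^2$, we obtain
\[
 1\le\frac{A_{F+2}}{A_F}\le\Bigl(\frac{\rho+\sqrt n}{\rho-\sqrt n}\Bigr)^n\le2 .
\]
So consecutive intervals $[A_F+2,\,3A_F]$ overlap.

For the least admissible $F$ we have $|X_F|\le(3n^2)^n$, and hence $A_F+2\le qn^{3n}$. For the greatest admissible $F$, the cube inscribed in the ball gives $|X_F|\ge(\rho/\sqrt n)^n\ge B^{n/2}n^{-7n}$. Using \eqref{eq:params} and $\lambda w\ge1/R$, we get
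\[
 A_F\ge\lambda wq\,(q/R)^{1/2}n^{-7n}\ge q^{3/2}n^{-8n}.
\]
Finally, $n\le(\log q)/(\log p)^{1/4}$ and $\log n\le2\log\log p$, so $n^{8n}\le q^\delta$. Thus the intervals cover $[q^{1+\delta},q^{3/2-\delta}]$.
\end{proof}

\section{Concluding remarks}

\subsection*{The error term}
Theorem~\ref{thm:prime} determines the exponent of $\Sem(p)$, but not its order of magnitude. We have not optimized $\delta$. Our construction reserves a factor $p^{o(1)}$ more lines than it uses as tangents, and we do not know whether such a loss is necessary.

\begin{question}
Is $\Sem(p)=o(p^{3/2})$ as $p\to\infty$ through the primes?
\end{question}

\subsection*{Small characteristic}
The proof treats $\F_p$ as a fine discretization of the circle. It therefore says nothing about non-square $q$ of bounded characteristic, such as $q=2^h$ with $h$ prime. It would be interesting to determine the exponent of $\Sem(q)$ in that case.

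\subsection*{Blocking semiovals}
A Hermitian curve is a semioval which also meets every line. Our sets miss most vertical lines, as well as the reserved lines in the interior of each sheet.

\begin{question}
Is there a constant $c>0$ such that, for every large prime $p$, the plane $\PG(2,p)$ contains a semioval of size at least $p^{1+c}$ which meets every line?
\end{question}

\end{document}
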